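\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\eps{{\varepsilon}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ii{\mathrm{i}}
\newcommand\hi{{\hat\imath}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Localization at all scales]{Random matrices: Localization of the eigenvalues at all scales and the onset of large entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

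\begin{abstract}
Let $M_n$ be a real or complex Wigner matrix whose entries have stretched exponential decay $e^{-c|y|^\alpha}$, $0<\alpha<1$. We show that for every $i$ and every $t$, the probability that $\lambda_i(M_n)$ lies more than $t$ places from its classical location is at most
$$ C\exp\Big(-c\min\Big(\frac{t^2}{\log(2+\hi/t)},\ t n^{\alpha/2}\Big)\Big),\qquad \hi=\min(i,n+1-i).$$
In the first regime we find the exact constant in the exponent, which is universal, both in the bulk and near the edge. When the tails of the entries have exact exponent $\alpha$, we find the logarithmic asymptotics in the bulk throughout the range $\sqrt{\log n}\ll t\ll n$. They have a phase transition at $t\asymp n^{\alpha/2}\log n$, beyond which entries of size $\sqrt n$ contribute to the deviation.
\end{abstract}

\maketitle

\noindent{\it Key words: Wigner matrices, rigidity, moderate deviations, stretched exponential tails.}

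\section{Introduction}

We ask how likely an individual eigenvalue is to stray a given distance from its expected position, in the following ensemble.

\begin{definition}[Wigner matrices]
Fix $\beta\in\{1,2\}$, $0<\alpha<1$, and centred real random variables $\chi,\tilde\chi$ of variances $1/\beta$ and $1$, such that
$$\E e^{c|\chi|^\alpha}+\E e^{c|\tilde\chi|^\alpha}<\infty\quad\text{for some }c>0.$$
The \emph{coordinates} of a real symmetric matrix ($\beta=1$) are its entries on and above the diagonal. Those of a complex Hermitian matrix ($\beta=2$) are its diagonal entries and the real and imaginary parts of the entries above the diagonal. A \emph{Wigner matrix of exponent $\alpha$} is an $n\times n$ matrix $M_n$ with independent coordinates, distributed as $\tilde\chi$ on the diagonal and as $\chi$ off it.
\end{definition}

Every ensemble considered in \cite{TV} is of this form for some $\alpha$. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $M_n$, and put $\hi:=\min(i,n+1-i)$. For real $u\in[0,n]$ define the \emph{classical location} $\gamma_u\in[-2,2]$ by
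$$\int_{-2}^{\gamma_u}\rho_{sc}(y)\,dy=\frac un,\qquad \rho_{sc}(y):=\frac1{2\pi}\sqrt{4-y^2}.$$
We set $\gamma_u:=-\infty$ for $u<0$ and $\gamma_u:=+\infty$ for $u>n$.

Assuming $\E\chi^3=0$, Tao and Vu \cite{TV} proved the localization theorem
\begin{equation}\label{old}
\E|\lambda_i-\sqrt n\gamma_i|^2=O\big(\min(\hi^{-2/3}n^{2/3-c},\,n^{1/3+\eps})\big),
\end{equation}
and predicted the bound $O(\hi^{-2/3}n^{-1/3+\eps})$. The prediction was confirmed, without the third moment condition, by the rigidity theorem of Erd\H{o}s, Yau and Yin \cite{EYY}. Finer results on the variance are in \cite{Dal}, under four matching moments, and in \cite{LS}, in the bulk.

A complete description of localization requires the tail probability
$$\mathbf p_i(t):=\P\big(\lambda_i\notin[\sqrt n\gamma_{i-t},\sqrt n\gamma_{i+t}]\big).$$
By \cite{EYY}, one has $\mathbf p_i(t)\le C\exp(-ct^c)$ for a small $c>0$ once $t\ge(\log n)^{C\log\log n}$. This threshold was lowered to $\log^Cn$ in \cite{TVsharp} when the third moment vanishes. Sharp results exist at the two ends of the range of $t$. D\"oring and Eichelsbacher \cite{DE} obtained Gaussian asymptotics for $\sqrt{\log\hi}\ll t\ll\log\hi$ under four matching moments. Bourgade, Lopatto and Zeitouni \cite{BLZ} proved the Gaussian upper bound, with the best constant and no moment matching, for $t=O(\log n)$ in the bulk. For $t$ comparable to $n$, Bordenave and Caputo \cite{BC} established a large deviation principle at speed $n^{1+\alpha/2}$; see also Augeri \cite{Aug} for the largest eigenvalue. More is known for invariant ensembles: see the local law with Gaussian tails in \cite{BMP}, and the Coulomb gas computation in \cite{MNSV}, where the rate $t^2/\log(n/t)$ appears.

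Our first result covers all indices and all $t$.

\begin{theorem}[Localization at all scales]\label{main}
Let $M_n$ be a Wigner matrix of exponent $\alpha$. There are $C,c>0$, depending only on $\alpha$ and the laws of $\chi,\tilde\chi$, such that for all $1\le i\le n$ and $t>0$,
$$\mathbf p_i(t)\le C\exp\Big(-c\min\Big(\frac{t^2}{\log(2+\hi/t)},\ tn^{\alpha/2}\Big)\Big).$$
\end{theorem}

In particular \eqref{old} improves as follows.

\begin{corollary}[Moments]\label{moments}
For every fixed $p\ge1$ and all $1\le i\le n$,
$$\big(\E|\lambda_i-\sqrt n\gamma_i|^p\big)^{2/p}=O_p\big(\log(1+\hi)\,\hi^{-2/3}n^{-1/3}\big).$$
\end{corollary}

Both terms in Theorem \ref{main} are needed. When the first is much the smaller, its constant is universal. Below, $i$ and $t$ depend on $n$, and $a\ll b$ means $a/b\to0$.

\begin{theorem}[The Gaussian regime]\label{gauss}
Let $M_n$ be a Wigner matrix of exponent $\alpha$. If $\sqrt{\log(1+\hi)}\ll t\ll\hi$ and $t\ll n^{\alpha/2}\log(\hi/t)$, then
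$$-\log\P(\lambda_i>\sqrt n\gamma_{i+t})=(1+o(1))\frac{\beta\pi^2t^2}{2\log(\hi/t)},$$
and the same holds for $\P(\lambda_i\le\sqrt n\gamma_{i-t})$.
\end{theorem}

For larger $t$ the answer depends on the tails of the entries. Suppose that, for both signs and some $c_{\rm o},c_{\rm d}\in(0,\infty)$,
\begin{equation}\label{exact}
-\log\P(\pm\chi\ge y)\sim c_{\rm o}y^\alpha,\qquad-\log\P(\pm\tilde\chi\ge y)\sim c_{\rm d}y^\alpha\qquad(y\to\infty).
\end{equation}
For a Hermitian matrix $A$ of any finite size (real if $\beta=1$), let $W(A)$ be the sum of $c_{\rm d}|u|^\alpha$ over its diagonal coordinates $u$ and of $c_{\rm o}|u|^\alpha$ over its other coordinates. For $x=2\cos\phi_x$ with $0<\phi_x<\pi$, put
$$f_x(u):=\frac1\pi\arg(1-ue^{-\ii\phi_x}),\qquad\kappa(x):=\inf\Big\{\frac{W(A)}{\tr f_x(A)}:\ \tr f_x(A)>0\Big\}.$$
Informally, planting $\sqrt nA$ in $M_n$ has probability $\exp(-n^{\alpha/2}W(A))$, and it pushes $\tr f_x(A)$ eigenvalues past $x\sqrt n$.

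\begin{theorem}[The transition]\label{transition}
Assume \eqref{exact}. If $\gamma_i\to x\in(-2,2)$ and $\sqrt{\log n}\ll t\ll n$, then
$$-\log\P(\lambda_i>\sqrt n\gamma_{i+t})=(1+o(1))\,\mathcal I,$$
where, with $\sigma^2:=\log(n/t)/(\beta\pi^2)$ and $t_*:=\kappa(x)n^{\alpha/2}\sigma^2$,
$$\mathcal I:=\min_{0\le m\le t}\Big(\frac{(t-m)^2}{2\sigma^2}+\kappa(x)n^{\alpha/2}m\Big)=\begin{cases}t^2/(2\sigma^2),&t\le t_*,\\ \kappa(x)n^{\alpha/2}(t-t_*/2),&t\ge t_*.\end{cases}$$
\end{theorem}

The lower tail follows by considering $-M_n$. Thus the Gaussian asymptotic holds up to
$$t=(1+o(1))\frac{(1-\alpha/2)\kappa(x)}{\beta\pi^2}\,n^{\alpha/2}\log n$$
and no further. This is a spectral counterpart of Nagaev's transition for sums of independent variables \cite{Nag}. One entry can push only a bounded number of eigenvalues past a point, so many large entries are needed here, and their cost is linear in $t$.

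\begin{remark}
Let $\kappa_0:=\inf_{u>0}u^\alpha/f_x(u)\in(0,\infty)$. Then $\min(c_{\rm o},c_{\rm d})\kappa_0\le\kappa(x)\le c_{\rm d}\kappa_0$. The upper bound comes from $1\times1$ matrices. For the lower bound, dominate $A$ by a sum of positive rank one matrices, one of norm $|u|$ for each coordinate $u$. Then use that $f_x$ is increasing and that $B\mapsto\tr B^\alpha$ is subadditive on positive matrices (Rotfel'd's inequality). So $\kappa(x)=c_{\rm d}\kappa_0$ whenever $c_{\rm d}\le c_{\rm o}$. In that case, for example, $\kappa(0)=\pi c_{\rm d}\inf_{u>0}u^\alpha/\arctan u$.
\end{remark}

\begin{remark}
Theorem \ref{main} would be false for $1<\alpha<2$. Indeed, under \eqref{exact} one can move a bulk eigenvalue by $t=n^{3/4}$ places by making every diagonal entry exceed $Ct/\sqrt n$, and this has probability $\exp(-O(t^\alpha n^{1-\alpha/2}))$. Entries with tail exponent at least one are covered by Theorems \ref{main} and \ref{gauss} with any $\alpha<1$. We do not determine their transition, nor the analogue of Theorem \ref{transition} at the edge.
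\end{remark}

The proof has three steps. In Section \ref{reduction} we separate the large entries, as in \cite{BC}, and bound the entries of intermediate size by a diagonal matrix of small trace. In Section \ref{swap} we exchange the remaining entries for bounded ones. This is the Lindeberg method of the four moment theorem \cite{TVfour}, in a multiplicative form like that of \cite{TVsharp}. The usual resolvent bounds fail with a probability much larger than the one we wish to compute, so we prove them under the tilted measure. In Section \ref{bounded} we treat bounded entries by revealing the matrix one row at a time while moving the spectral parameter. This combines Girko's martingale method with the method of characteristics, used for Dyson Brownian motion in \cite{HL,Bou} and for Wigner matrices in \cite{SW}.

{\it Notation.} Constants $c,C>0$, and those in $O(\cdot)$, $\lesssim$ and $\asymp$, may depend on $\alpha,\chi,\tilde\chi$. We always take $n$ large. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_{\max}$ for the operator norm, the Frobenius norm and the largest modulus of an entry, and $\Im Q:=(Q-Q^*)/2\ii$. We use the Hanson--Wright inequality \cite{RV}: if $v$ has independent centred real coordinates bounded by $\Lambda$, then
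\begin{equation}\label{hw}
\P(|v^TQv-\E v^TQv|\ge y)\le4\exp\Big(-c\min\Big(\frac{y^2}{\Lambda^4\|Q\|_2^2},\frac y{\Lambda^2\|Q\|}\Big)\Big).
\end{equation}
It applies to our complex vectors after separating real and imaginary parts.

\section{Proofs of Theorems \ref{main}, \ref{gauss} and \ref{transition}}\label{reduction}

For a Hermitian $n\times n$ matrix $M$ and $x\in[-2,2]$, let
$$X_M(x):=\#\{i:\lambda_i(M)>x\sqrt n\}-n\int_x^2\rho_{sc},\qquad\hat n:=n\min\Big(\int_{-2}^x\rho_{sc},\int_x^2\rho_{sc}\Big).$$
The quantity $X_M$ is nondecreasing in $M$, and changes by at most $k$ under a perturbation of rank $k$. Whenever the classical location involved is finite,
\begin{equation}\label{dual}
\lambda_i>\sqrt n\gamma_{i+t}\iff X_{M_n}(\gamma_{i+t})\ge t+1,\quad\ \lambda_i\le\sqrt n\gamma_{i-t}\iff X_{M_n}(\gamma_{i-t})\le-t.
\end{equation}

Put $\Lambda:=n^{(1-\alpha)/20}$, and call a coordinate $u$ of $M_n$ \emph{large} if $|u|>\Lambda$. Replace each large coordinate by an independent sample from its law conditioned on $|u|\le\Lambda$. Then recentre and rescale all coordinates to restore their means and variances; this moves each by at most $n^{-10}$. The resulting matrix $H$ is independent of the positions and values of the large coordinates. Its coordinates are bounded by $2\Lambda$, and any fixed number of their moments are within $n^{-10}$ of the original ones.

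Let $c_0>0$ be a small constant and $T_0$ a large one. For a scale $T$ we write
$$L:=\log(2+\hat n/T),\qquad\ell:=\log(2+L).$$

\begin{definition}[Admissible perturbations]
A deterministic Hermitian matrix $P=\sqrt nA+D$ (real if $\beta=1$) is \emph{admissible} for $(x,T)$ if $D$ is diagonal, $\|D\|\le\sqrt n/8$, $\tr|D|\le c_0T\sqrt n$, and one of the following holds.
\begin{itemize}
\item[(I)] $A=0$. In this case $\tr f_x(A)$ means $0$.
\item[(II)] The point $x$ lies in a fixed compact subset of $(-2,2)$, the matrix $A$ vanishes outside a principal submatrix of size $k_0\le\omega T$ for some $\omega\geq 1$, and $n/T$ is sufficiently large depending on $\omega$.
\end{itemize}
In case (II), constants may depend on the compact set but not on $\omega$.
\end{definition}

The rest of the paper, after this section, proves the following statement.

\begin{proposition}[Perturbed truncated matrices]\label{key}
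Let $\max(T_0,\ell)\le T\le n/9$, let $P$ be admissible, and put $Z:=X_{H+P}(x)-\tr f_x(A)$. There are a number $L_*\in[L,L+C]$ and a real random variable $G$ with
\begin{equation}\label{mgf}
\log\E e^{\theta G}=\big(1+O(\sqrt{|\theta|/T})\big)\frac{\theta^2L_*}{2\beta\pi^2}\qquad(|\theta|\le cT),
\end{equation}
such that for all $y\in\R$ and either sign,
$$c\,\P(\pm G\ge y+CT)-\mathcal E\le\P(\pm Z\ge y)\le C\,\P(\pm G\ge y-CT)+\mathcal E,$$
where $\mathcal E:=C\exp(-cT^2/\ell)+C\exp(-c\Lambda Tn^{\alpha/2})$.
\end{proposition}

To restore the large coordinates, let $\Sigma:=n^{-\alpha/2}\sum|u|^\alpha$, the sum being over these coordinates. For small $c$ each coordinate obeys $\E\exp(c|u|^\alpha1_{|u|>\Lambda})\le1+n^{-3}$. Hence
\begin{equation}\label{sigma}
\P(\Sigma\ge m)\le2\exp(-cmn^{\alpha/2})\qquad(m\ge0).
\end{equation}

\begin{lemma}[Diagonal domination]\label{dom}
Fix $0<\varrho\le1$. Let $A$ be obtained from $M_n/\sqrt n$ by keeping only the coordinates of modulus greater than $\varrho$; there are at most $\varrho^{-\alpha}\Sigma$ of them. If $T\ge T_0$ and $12\varrho^{1-\alpha}\Sigma\le c_0T$, then
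$$X_{H+\sqrt nA-D}-T\le X_{M_n}\le X_{H+\sqrt nA+D}+T$$
for a diagonal matrix $0\le D\le\sqrt n/8$, determined by the large coordinates, with $\tr D\le c_0T\sqrt n$.
\end{lemma}

\begin{proof}
The coordinate of $M_n-H-\sqrt nA$ corresponding to $u$ has modulus at most $3\min(|u|,\varrho\sqrt n)1_{|u|>\Lambda}+n^{-10}$. Let $D_0$ be the diagonal matrix of the row sums of these bounds. By diagonal dominance, $-D_0\le M_n-H-\sqrt nA\le D_0$. As $\min(|u|,\varrho\sqrt n)\le|u|^\alpha(\varrho\sqrt n)^{1-\alpha}$, we have
$$\tr D_0\le6\varrho^{1-\alpha}\Sigma\sqrt n+1\le c_0T\sqrt n.$$
Take $D:=\min(D_0,\sqrt n/8)$. The rank of $D_0-D$ is at most $8c_0T\le T$.
\end{proof}

With $\varrho=1$, the matrix $A$ has rank at most $2\Sigma$. Therefore
\begin{equation}\label{sandwich}
X_{H-D}-2T\le X_{M_n}\le X_{H+D}+2T\qquad\text{if }12\Sigma\le c_0T.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
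At $x=\gamma_{i\pm t}$ we have $\hat n\le\hi+t$. By \eqref{dual}, it suffices to prove the stated bound for $\P(|X_{M_n}(x)|\ge t)$, with $\hat n$ in place of $\hi$. Take $T=\eps t$ for a small constant $\eps$, so that $L\asymp\log(2+\hat n/t)$. We may assume that $t\le n$ and that $t/\sqrt L$ exceeds a large constant, since otherwise the claim is trivial. Then $\max(T_0,\ell)\le T\le n/9$.

By \eqref{sigma}, the condition in \eqref{sandwich} fails with probability at most $2\exp(-ctn^{\alpha/2})$. When it holds, we condition on the large coordinates and apply Proposition \ref{key} with $P=\pm D$. By \eqref{mgf} and Markov's inequality, $\P(|G|\ge t/2)\le2\exp(-ct^2/L)$. The term $\mathcal E$ is also acceptable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moments}]
Let $\sqrt n\gamma_U$, with $U\in[0,n]$, be the point of $[-2\sqrt n,2\sqrt n]$ nearest to $\lambda_i$. Theorem \ref{main} gives $\|U-i\|_{L^p}\lesssim_p\sqrt{\log(1+\hi)}$. Since $|\gamma_U-\gamma_i|\lesssim(1+|U-i|)\hi^{-1/3}n^{-2/3}$, it remains to bound
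$$|\lambda_i-\sqrt n\gamma_U|\le(\|M_n\|-2\sqrt n)_+1_{|\lambda_i|>2\sqrt n}.$$
The event here has probability at most $Ce^{-c\hi}$, again by Theorem \ref{main}. By \cite[Theorem 1.5]{Bou}, the law of $n^{1/6}(\lambda_n-2\sqrt n)$ is within $n^{-2/9+o(1)}$ of the Tracy--Widom law in Kolmogorov distance. By \cite[Theorem 2.1]{EYY}, this variable exceeds $n^\eps$ with probability smaller than every power of $n$. Apply these facts to $\pm M_n$, and use $\|M_n\|\le\|M_n\|_2$ on the exceptional event. This gives $\|(\|M_n\|-2\sqrt n)_+\|_{L^{2p}}\lesssim_pn^{-1/6}$, and Cauchy--Schwarz finishes the proof.
\end{proof}

In the next two proofs we take $T=\eps t$, with $\eps>0$ fixed and arbitrarily small. In both cases $L\to\infty$ and $t/\sqrt L\to\infty$. Let $\sigma^2\sim L/(\beta\pi^2)$. Since $t/\sigma^2=o(T)$, \eqref{mgf} and the G\"artner--Ellis theorem give
\begin{equation}\label{mdp}
\log\E e^{\theta G}\sim\frac{\theta^2\sigma^2}2\quad\big(\theta=O(t/\sigma^2)\big),\qquad-\log\P(\pm G\ge y)\sim\frac{y^2}{2\sigma^2}\quad(y\asymp t).
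\end{equation}
These hold along every sequence of admissible $P$, and hence uniformly in $P$. Moreover
\begin{equation}\label{negl}
-\log\mathcal E\gg\min(t^2/\sigma^2,\,tn^{\alpha/2}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{gauss}]
At $x=\gamma_{i\pm t}$ we have $\hat n\sim\hi$, so $L\sim\log(\hi/t)$ and $tn^{\alpha/2}\gg t^2/\sigma^2$. By \eqref{sigma}, the event $12\Sigma>c_0T$ is therefore negligible. Now \eqref{sandwich}, Proposition \ref{key}, \eqref{mdp} and \eqref{negl} give
$$-\log\P(\pm X_{M_n}(x)\ge t)=(1+O(\eps))\,t^2/(2\sigma^2)$$
for large $n$. Let $\eps\to0$ and use \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transition}]
By \eqref{dual}, we must estimate $\P(X\ge t)$, where $X:=X_{M_n}(x_n)$ and $x_n\to x$. Write $\kappa=\kappa(x)$. As $f_{x_n}\to f_x$ uniformly, we have $\tr f_{x_n}(A)=\tr f_x(A)+o(t)$ whenever $A$ has rank $O(t)$. By \eqref{negl}, $\mathcal E$ is negligible throughout.

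\emph{Upper bound.} By \eqref{sigma} there is a constant $\Omega$ with $\P(\Sigma>\Omega t)\le2e^{-2\mathcal I}$. Choose $\varrho$ with $12\varrho^{1-\alpha}\Omega\le c_0\eps$. When $\Sigma\le\Omega t$, Lemma \ref{dom} applies, and $\sqrt nA+D$ is admissible with $\omega=2\Omega\varrho^{-\alpha}/\eps$. Put
$$\theta:=(1-\eps)\min(t/\sigma^2,\,\kappa n^{\alpha/2}).$$
We have $\tr f_x(A)\le W(A)/\kappa$. So by Proposition \ref{key} and \eqref{mdp}, the probability of $X\ge t$ given the large coordinates is at most
$$C\exp\big(-\theta(t-C\eps t-W(A)/\kappa)+(1+o(1))\theta^2\sigma^2/2\big)+\mathcal E.$$
By \eqref{exact}, $\E\exp((1-\eps)n^{\alpha/2}W(A))\le(1+n^{-3})^{n^2}\le2$. Finally, $\theta t\le2\mathcal I$ and $\theta t-\theta^2\sigma^2/2\ge(1-\eps)\mathcal I$. Hence $\P(X\ge t)\le\exp(-(1-O(\eps))\mathcal I)$.

\emph{Lower bound.} Let $m_*$ be the minimiser in the definition of $\mathcal I$. Suppose first that $m_*=0$. With probability $1-o(1)$ there is no large coordinate. So \eqref{sandwich}, Proposition \ref{key} and \eqref{mdp} give $\P(X\ge t)\ge\exp(-(1+O(\eps))\mathcal I)$.

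Suppose now that $m_*>0$, so that $\kappa tn^{\alpha/2}\le2\mathcal I$. Fix $A_0$ with $0<W(A_0)\le(1+\eps)\kappa\tr f_x(A_0)$. For a large constant $C_1$, select
$$\big\lceil(m_*+C_1\eps t)/\tr f_x(A_0)\big\rceil$$
disjoint diagonal blocks of the size of $A_0$. Let $\mathcal A$ be the following event. In each block, wherever $A_0$ has a coordinate $u\ne0$, the coordinate of $M_n/\sqrt n$ lies between $u$ and $(1+\eps')u$; and no other coordinate of $M_n$ is large. By \eqref{exact},
$$-\log\P(\mathcal A)\le\kappa n^{\alpha/2}m_*+O(\eps\mathcal I).$$
On $\mathcal A$ we have $\Sigma=O(t)$. If $\eps'$ and $\varrho$ are small enough, then Lemma \ref{dom} applies, and by continuity $\tr f_x(A)\ge(1-\eps)(m_*+C_1\eps t)$. For $C_1$ large, Proposition \ref{key} bounds the conditional probability of $X\ge t$ from below by
$$c\,\P(G\ge t-m_*-2\eps t)-\mathcal E.$$
By \eqref{mdp}, the last probability is $1-o(1)$ if $t-m_*\le\eps t$, and is at least $\exp(-(1+o(1))(t-m_*)^2/2\sigma^2)$ otherwise. So again $\P(X\ge t)\ge\exp(-(1+O(\eps))\mathcal I)$. Let $\eps\to0$.
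\end{proof}

\section{Proof of Proposition \ref{key}}\label{swap}

\subsection{Smoothing}
For $\sqrt n<r\le\sqrt{2n}$ define $\phi\in(0,\pi)$ by $(r+n/r)\cos\phi=x\sqrt n$, and put
$$s:=\sin\phi,\qquad w:=re^{\ii\phi},\qquad z:=w+n/w=x\sqrt n+\ii\eta.$$
Then $\eta=s(r^2-n)/r$ and
$$s^2=\frac{(r^2-n)^2+(4-x^2)nr^2}{(r^2+n)^2}.$$
Both $s$ and $\eta$ are nondecreasing in $r$, and $s^2(r^2-n)$ increases from $0$ to at least $n/9$. We choose $r$ so that
\begin{equation}\label{T}
T=s^2(r^2-n)=\eta rs.
\end{equation}
Since $\hat n\asymp n(4-x^2)^{3/2}$, the formula for $s^2$ gives
\begin{equation}\label{geom}
r^2-n\le2r^2s,\qquad ns^3\asymp\hat n+T.
\end{equation}

With principal logarithms, define
$$Y(M):=\tr\log(z-M)-n\log w-\frac{n^2}{2w^2},\qquad\Delta(M):=\eta\Big(\tr(z-M)^{-1}-\frac nw\Big).$$
The subtracted terms are the integrals of $\log(z-y\sqrt n)$ and $(z-y\sqrt n)^{-1}$ against $n\rho_{sc}(y)\,dy$. The inequality $0\le u-\sin u\cos u\le\frac\pi2\sin^2u$ on $[0,\pi/2]$ shows that
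$$\Big|\pi1_{\lambda>x\sqrt n}-\arg(z-\lambda)+\Re\frac\eta{z-\lambda}\Big|\le-\frac\pi2\Im\frac\eta{z-\lambda}.$$
Sum this over the eigenvalues, subtract its integral, and use $\eta|\Im(n/w)|\le T$. We get
\begin{equation}\label{unsmooth}
|X_M(x)-\pi^{-1}\Im Y(M)|\le T+|\Delta(M)|.
\end{equation}

By Gaussian quadrature there are finitely supported variables with the same first $m_0:=\lceil60/(1-\alpha)\rceil$ moments as $\chi$ and $\tilde\chi$. Let $H^\flat$ be the corresponding Wigner matrix, independent of $H$. The next result is proved in Section \ref{bounded}.

\begin{proposition}[Bounded entries]\label{base}
Under the hypotheses of Proposition \ref{key}, the following hold for $H^\flat+P$.
\begin{itemize}
\item[(a)] Let $T\le T'\le n/9$, and define $\Delta'$ as $\Delta$, with $T'$ in place of $T$. Then $\P(|\Delta'|>T'/100)\le Ce^{-cT'^2}$.
\item[(b)] There is $G$ obeying \eqref{mgf} such that
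$$\P\big(|\pi^{-1}\Im Y-\tr f_x(A)-G|>CT\big)\le Ce^{-cT^2/\ell}.$$
\end{itemize}
\end{proposition}

\subsection{Exchanging the entries}
Put
$$\vartheta:=\Lambda\min(T,n^{\alpha/2}),\qquad T':=\Lambda^6T.$$
In this section primes refer to the scale $T'$. If $T'>n/9$, we instead set $z':=z$ and $\Delta':=0$. Let
$$\Psi(M):=(\Im Y,\Delta,\Delta')\in\R\times\C^2,\qquad\Gamma(M):=\max_{\tilde z\in\{z,z'\}}\|(\tilde z-M)^{-1}\|_{\max}.$$
Up to an additive constant, each component of $\Psi$ is the trace of a function of total variation $O(1)$. So $\Psi$ changes by $O(1)$ under a perturbation of bounded rank.

Let $\mathcal S\subset\R\times\C^2$ be a nonempty closed set contained in $\{|\Delta'|\le T'/30\}$. Let $d_{\mathcal S}$ be the distance to $\mathcal S$, mollified at scale $1/\vartheta$, and put
$$F(M):=\exp\big(-\vartheta\,d_{\mathcal S}(\Psi(M))\big)\in(0,1].$$
Then $F\ge1/e$ when $\Psi\in\mathcal S$, and $F\le e^{1-\vartheta T}$ when $\operatorname{dist}(\Psi,\mathcal S)\ge T$. The derivatives of $F$ of order $m$ with respect to $\Psi$ are $O_m(\vartheta^mF)$. A perturbation of bounded rank changes $F$ by a factor of at most $e^{C\vartheta}$.

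We pass from $H^\flat+P$ to $H+P$ one coordinate at a time, and call the matrices along the way, including both ends, \emph{hybrids}.

\begin{lemma}[Resolvent bounds under the tilt]\label{tilt}
For every hybrid $M$,
$$\E\big[F(M);\ \Gamma(M)>\Lambda^7/\sqrt n\big]\le e^{-c\Lambda\vartheta}\,\E F(M)+e^{1-\vartheta T}.$$
\end{lemma}

\begin{proof}
If $T'>n/9$, then $\Gamma\le1/\eta\le r/T\le\Lambda^7/\sqrt n$ always. So assume $T'\le n/9$. For any resolvent $R$ at height $\eta$, the identity $\eta RR^*=-\Im R$ gives
\begin{equation}\label{ward}
\eta\|R^2\|_{\max}\le\|R\|_{\max}.
\end{equation}
Hence $\eta\|R\|_{\max}$ is nondecreasing in $\eta$, a standard observation (see \cite{BK}). By \eqref{T}, $1\le\eta'/\eta\le\Lambda^6$. So if $\Gamma(M)>\Lambda^7/\sqrt n$, then $R:=(z'-M)^{-1}$ has a $2\times2$ principal block with $\|R_{II}\|>\Lambda/\sqrt n$.

The event $|\Delta'|>T'/20$ contributes at most $e^{1-\vartheta T}$. Let $R^{(I)}$ be the resolvent at $z'$ of $M$ with the rows and columns in $I$ removed. Removing one row and column changes the trace of the resolvent by at most $1/\eta'$. So $|\Delta'|\le T'/20$ implies
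\begin{equation}\label{minor}
|\tr R^{(I)}-n/w'|\le r's'/10.
\end{equation}
Condition on a minor for which \eqref{minor} holds. Then $0.4\,r's'\le-\Im\tr R^{(I)}\le2r's'$. We claim that $\|R_{II}\|\lesssim1/\sqrt n$ outside an event of conditional probability $Ce^{-c\Lambda^2T}$.

Let $U,V$ be the $(n-2)\times2$ off-diagonal blocks of $M-P$ and of $P$. The Schur complement formula reads
$$(R_{II})^{-1}=z'-M_{II}-(U+V)^*R^{(I)}(U+V).$$
For any fixed $Q$ with $\|Q\|\le1/\eta'$ and $\|Q\|_2^2\le2r's'/\eta'$, \eqref{hw} and \eqref{T} give
\begin{equation}\label{two}
\P\big(\|U^*QU-(\tr Q)\operatorname{Id}\|>r's'/10\big)\le Ce^{-cT'/\Lambda^4}=Ce^{-c\Lambda^2T}.
\end{equation}
In case (I) we have $V=0$, and we take $Q=R^{(I)}$. Outside the event in \eqref{two},
$$\|(R_{II})^{-1}-w'\|\le\sqrt n/8+O(\Lambda)+r'/5\le r'/2,$$
which gives the claim. In case (II), let $S:=(-\Im R^{(I)})^{1/2}$, let $\Pi$ project onto the orthogonal complement of the two columns of $SV$, and take $Q=S\Pi S$. Then $0\le Q\le S^2$ and $\tr Q\ge0.4\,r's'-2/\eta'\ge0.3\,r's'$. Outside the event in \eqref{two},
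$$\Im(R_{II})^{-1}\ge(U+V)^*S^2(U+V)\ge U^*QU\ge r's'/5.$$
As $s'\gtrsim1$ in this case, the claim follows again.

Given the minor, $F$ varies by a factor of at most $e^{C\vartheta}$. Each $I$ therefore contributes at most $Ce^{C\vartheta-c\Lambda^2T}\E F$. Sum over $I$, and use $\Lambda^2T\ge\Lambda\vartheta\ge\Lambda^2$.
\end{proof}

\begin{lemma}[Comparison with relative error]\label{compare}
For any two hybrids $M,\tilde M$,
$$\P(\Psi(M)\in\mathcal S)\le C\,\P\big(\operatorname{dist}(\Psi(\tilde M),\mathcal S)\le T\big)+Ce^{-\vartheta T/2}.$$
\end{lemma}

\begin{proof}
Write two consecutive hybrids, in either order, as $M_0+uE$ and $M_0+\tilde uE$. Here $E$ has at most two nonzero entries, of modulus one. The variables $u,\tilde u$ are independent of $M_0$ and bounded by $2\Lambda$, and their first $m_0$ moments agree to within $n^{-10}$. Put $F_y:=F(M_0+yE)$.

Suppose first that $\Gamma(M_0)\le2\Lambda^7/\sqrt n$. By the Neumann series, $\Gamma(M_0+yE)\le4\Lambda^7/\sqrt n$ for $|y|\le2\Lambda$. Up to constant factors, the $m$-th derivatives in $y$ of $Y$ and $\Delta$ are $\tr(RE)^m$ and $\eta\tr R(RE)^m$, where $R$ is the resolvent at $z$. By \eqref{ward} both are $O(\Gamma^m)$, and the same holds for $\Delta'$. Since $\vartheta\Lambda^7/\sqrt n\le\Lambda^{-2}$, we obtain
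$$|\partial_y^mF_y|\lesssim\Lambda^{-2m}F_y\qquad(1\le m\le m_0+1,\ |y|\le2\Lambda).$$
In particular $F_y\asymp F_0$. Taylor's formula and $\Lambda^{-m_0}\le n^{-3}$ now give
$$\E[F_{\tilde u}\mid M_0]\le(1+Cn^{-3})\,\E[F_u\mid M_0].$$

If instead $\Gamma(M_0)>2\Lambda^7/\sqrt n$, then $\Gamma(M_0+uE)>\Lambda^7/\sqrt n$, again by the Neumann series. On this event we use $F_{\tilde u}\le e^{C\vartheta}F_u$ and Lemma \ref{tilt}. Altogether,
$$\E F_{\tilde u}\le(1+Cn^{-3})\,\E F_u+e^{C\vartheta-\vartheta T}.$$
Iterating at most $n^2$ times gives $\E F(M)\le2\,\E F(\tilde M)+e^{-\vartheta T/2}$, provided $T_0$ is large. The lemma follows from the bounds on $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We first remove the restriction on $\Delta'$. Apply Lemma \ref{compare} with $\mathcal S=\{T'/50\le|\Delta'|\le T'/30\}$ and $\tilde M=H^\flat+P$. By Proposition \ref{base}(a), each hybrid lies in this shell with probability at most $Ce^{-\vartheta T/2}$. A single exchange changes $\Delta'$ by $O(1)$, so the hybrids cannot jump over the shell. Hence, outside an event of probability $Ce^{-\vartheta T/3}$, all hybrids obey $|\Delta'|\le T'/30$.

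Consequently, at the cost of an error $Ce^{-\vartheta T/3}\le\mathcal E$, Lemma \ref{compare} applies to every closed condition on $(\Im Y,\Delta)$. We use it for the conditions
$$\pm\big(\pi^{-1}\Im Y-\tr f_x(A)\big)+|\Delta|\ge y-T,\qquad\pm\big(\pi^{-1}\Im Y-\tr f_x(A)\big)-|\Delta|\ge y+3T.$$
For the first we take $(M,\tilde M)=(H+P,H^\flat+P)$, and for the second we reverse the roles. Combining with \eqref{unsmooth} and Proposition \ref{base} (with $T'=T$ in part (a)) gives the upper and the lower bound respectively.
\end{proof}

\section{Proof of Proposition \ref{base}}\label{bounded}

Say that a complex random variable $\xi$ has \emph{type $(\nu,J)$}, where $\nu J^2\ge1$, if
$$\P(|\xi|\ge y)\le C\exp(-c\min(y^2/\nu,\,yJ))\qquad(y>0).$$
Then $\E|\xi|^m\lesssim_m\nu^{m/2}$. Also $\log\E e^{\theta\Re(\xi-\E\xi)}\lesssim\theta^2\nu$ for $|\theta|\le cJ$, and likewise for the imaginary part. Suppose that each $\xi_l$ has type $(\nu_l,J_l)$ given the past, with $J_l\ge J$, and write $\E_l$ for the expectation given the past. The usual exponential supermartingale yields
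\begin{equation}\label{freed}
\P\Big(\max_k\Big|\sum_{l\le k}(\xi_l-\E_l\xi_l)\Big|\ge y,\ \sum_l\nu_l\le\nu\Big)\le4\exp(-c\min(y^2/\nu,\,yJ)).
\end{equation}

\subsection{Adding a row}
Order the indices so that $A$ is supported in the first $k_0$ rows and columns, with $k_0=0$ in case (I). In this section $M_k$ is the top left $k\times k$ block of $H^\flat+P$. For $k_0\le k\le n$ put
$$z_k:=w+k/w,\qquad Y_k:=\tr\log(z_k-M_k)-k\log w-\frac{k^2}{2w^2},$$
so that $Y_n=Y$. We regard these as holomorphic functions near $w$, and \emph{primes now denote derivatives in $w$}. Define the numbers
$$j_k:=r^2-k,\quad J_k:=sj_k,\quad\mu_k:=\frac{r^2s}{j_k+r^2s},\quad\delta_k:=\frac{\mu_kj_k}r,\quad\eps_k:=\Big(\frac{j_n}{j_k}\Big)^{1/4}.$$
We drop the subscript $k$ when it is fixed. Note that $\Im z_k=J/r$, that $J\ge sJ\ge T$, and that $\delta_k$ decreases in $k$. From $|w^2-r^2|=2r^2s$ we get $|w^2-k|\asymp j+r^2s$. Together with \eqref{T} and \eqref{geom}, this gives
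\begin{equation}\label{elem}
\delta\le rs,\quad\delta^2\le J,\quad\delta|w-k/w|\asymp J,\quad\mu\ge\max(s/2,\,\eps^4/3),\quad J^{-2}\le\mu/j.
\end{equation}

Let
$$B:=w^{-1}(z_k-M_k)^{-1},\qquad\tilde B:=w^{-1}(z_{k+1}-M_k)^{-1}=B(1+B)^{-1}.$$
Then $\|B\|\le1/J$. For $k<n$, let $v$ be the new column of $M_{k+1}$ above the diagonal. Write the new diagonal entry as $\zeta+d$, where $d$ comes from $D$. Put
$$p:=\tr B-\frac k{w^2},\qquad q:=\tr\tilde B-\frac{k+1}{w^2},\qquad\xi:=\frac\zeta w+v^*\tilde Bv-\tr\tilde B.$$
The Schur complement of $z_{k+1}-M_k$ in $z_{k+1}-M_{k+1}$ is $w(1-q-d/w-\xi)$, and it lies in the upper half plane. Also, $\tr\log(z_{k+1}-M_k)-\tr\log(z_k-M_k)=\tr\log(1+B)$. We obtain the exact recursion
\begin{equation}\label{rec}
Y_{k+1}-Y_k=\log(1-q-d/w-\xi)+q+\tr g(B)+\frac1{2w^2},
\end{equation}
where $g(b):=\log(1+b)-b/(1+b)=b^2/2+O(|b|^3)$. The path $z_k$ was chosen so that the terms linear in $q$ cancel.

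\subsection{A stopping time}
Let $K$ be a large constant, and take $c_0=K^{-3}$ and $T_0\ge K^3$. Until $K$ is fixed below, implied constants do not depend on it. Put $\Theta_k:=K^{-2}T\mu_k^{1/2}/\eps_k$. By \eqref{T} and \eqref{elem},
\begin{equation}\label{theta}
\Theta\ge K\sqrt\mu\ge s,\qquad\Theta/J=K^{-2}s\eps^3\sqrt\mu\le2K^{-2}s\mu\eps.
\end{equation}
Let $\tau$ be the first $k\in[k_0,n]$ at which
$$|Y_k^{(m)}|>\Theta_{k,m}:=K^{m-1}\Theta_k/\delta_k^m\qquad\text{for }m=1\text{ or }m=2,$$
with $\tau=\infty$ if there is none. At the start we have
\begin{equation}\label{init}
|Y_{k_0}^{(m)}|\le\Theta_{k_0,m}/4\quad(m=1,2),\qquad\Im Y_{k_0}=\pi\tr f_x(A)+O(T).
\end{equation}
In case (I) this is trivial, since $Y_0=0$. In case (II), $\Im z_{k_0}\gtrsim r$, so $\delta_{k_0}^m|Y_{k_0}^{(m)}|\lesssim k_0$, whereas $\Theta_{k_0}\gtrsim K^{-2}T^{3/4}n^{1/4}$. This proves the first claim, and shows that it persists if $T$ is increased, up to $n/9$, with $k_0$ fixed. For the second claim, $w/\sqrt n$ and $z_{k_0}/\sqrt n$ are both $e^{\ii\phi_x}+O((T+k_0)/n)$, and the trace norm of $M_{k_0}/\sqrt n-A$ is $O(k_0^{3/2}/\sqrt n+T)$. As $f_x$ is Lipschitz, Lidskii's inequality bounds the error by $O(k_0(T+k_0)/n+k_0^{3/2}/\sqrt n+T)$. This is $O(T)$ when $n/T$ is large depending on $\omega$.

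The matrices in the next lemma are functions of $M_k$, and inequalities between them are meant eigenvalue by eigenvalue.

\begin{lemma}[Estimates before stopping]\label{before}
Let $k<\tau$ and $N:=s|B|+J|B|^2$. Then
\begin{gather}
\tr B^*B=\frac1{r^2-k}-\frac1{r^2}+O\Big(\frac{\mu\eps}j\Big),\qquad\tr B^2=\frac1{w^2-k}-\frac1{w^2}+O\Big(\frac{\mu\eps}j\Big),\label{traces}\\
\|B\|_2^2\lesssim\frac1j,\qquad\|N\|_2^2\lesssim\frac\mu j,\qquad\delta^m(|B^{(m)}|+|\tilde B^{(m)}|)\lesssim N\le2|B|\quad(m=1,2),\label{N}\\
|p|+|q|\lesssim\Theta/J,\qquad\delta|q'|\lesssim K\Theta/J,\qquad\delta^2|q''|\lesssim s.\label{q}
\end{gather}
\end{lemma}

\begin{proof}
Put $u:=w-k/w$. Then $Y_k'=up$ and $Y_k''=(1+k/w^2)p+up'$. By \eqref{elem}, $|p|\lesssim\Theta/J$ and $\delta|p'|\lesssim K\Theta/J$. Differentiating $B=(w^2-wM_k+k)^{-1}$ gives
\begin{equation}\label{der}
B'=-B/w-uB^2,\qquad B''=2B/w^2+(2-4k/w^2)B^2+2u^2B^3.
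\end{equation}
The identity $JB^*B=-\Im(e^{\ii\phi}B)$ and the first formula in \eqref{der} give
$$\tr B^*B=\frac k{r^2j}+O\Big(\frac{|p|}J\Big),\qquad\tr B^2=\frac k{w^2(w^2-k)}-\frac{p+wp'}{w^2-k}.$$
Both errors are $O(K\Theta/J^2)$, so \eqref{traces} follows from \eqref{theta}.

The main terms of the two formulas in \eqref{traces} differ by $O(\mu/j)$, because $|w^2-r^2|=2r^2s$. Thus $2\|\Im B\|_2^2=\tr B^*B-\Re\tr B^2\lesssim\mu/j$. Since $J|B|^2\le|\Im B|+s|B|$, we get the bound on $\|N\|_2$. The rest of \eqref{N} follows from \eqref{der} and \eqref{elem}.

Taking the trace of $B''$, and using $|\tr B|\lesssim1$, gives $\delta^2|p''|\lesssim s^2+J\|B\|_2^2\lesssim s$. Finally, $p-q=\tr B\tilde B+w^{-2}$. By \eqref{N}, $\delta^m|(p-q)^{(m)}|\lesssim1/j$ for $m=0,1,2$. As $1/j\le\min(\Theta/J,s)$, this proves \eqref{q}.
\end{proof}

\begin{lemma}[Stopping is unlikely]\label{stop}
If $K$ is large enough, then $\P(\tau\le n)\le Ce^{-cT^2}$.
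\end{lemma}

\begin{proof}
Let $k<\min(\tau,n)$ and $m\in\{1,2\}$. Put $\tilde q:=q+d/w$ and $\varphi(u):=\log(1-u)+u$. By \eqref{q}, $|\tilde q|\le1/4$ and $\delta^m|\tilde q^{(m)}|\lesssim s$. Up to a constant in $2\pi\ii\mathbb Z$, the right side of \eqref{rec} equals
\begin{equation}\label{split}
\varphi(q)+\Big(\tr g(B)+\frac1{2w^2}\Big)+\log\Big(1-\frac d{w(1-q)}\Big)+\log(1-\xi_0),
\end{equation}
where $\xi_0:=\xi/(1-\tilde q)$. We apply $\delta^m\partial_w^m$ to these four terms. By \eqref{q} and \eqref{theta},
$$\delta|\varphi(q)'|\lesssim\frac{K\Theta^2}{J^2}\lesssim\frac\Theta{Kj},\qquad\delta^2|\varphi(q)''|\lesssim\frac{K^2\Theta^2}{J^2}+\frac{s\Theta}J\lesssim\frac\Theta j.$$
The second term gives $O(\|B\|_2\|N\|_2+s/r^2)=O(\sqrt\mu/j)$. The third gives $O(s|d|/r)$.

For the fourth term, put $\xi_m:=\delta^m\xi_0^{(m)}$ and $h_m:=\delta^m\partial_w^m\log(1-\xi_0)$. Thus
$$h_1=-\frac{\xi_1}{1-\xi_0},\qquad h_2=-\frac{\xi_2}{1-\xi_0}-h_1^2.$$
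Given $M_k$, the variables $\xi,\xi_0,\xi_1,\xi_2$ are centred. By \eqref{hw} and \eqref{N}, the first two have type $(1/j,J)$ and the last two have type $(\mu/j,J)$. In particular $\P(|\xi_0|>1/2\mid M_k)\le Ce^{-cJ}$.

We also have $|h_m|\lesssim1$ deterministically. Indeed, the logarithm of the Schur complement is holomorphic in the spectral parameter on the upper half plane, with imaginary part in $(0,\pi)$. Its $m$-th derivative at $z_{k+1}$ is therefore $O((r/J)^m)$, while $\delta|z_{k+1}'|+\delta^2|z_{k+1}''|\lesssim J/r$. The remaining terms $\log w$ and $\log(1-\tilde q)$ contribute $O(s)$. It follows that
\begin{align*}
|h_m|&\lesssim|\xi_1|+|\xi_2|+1_{|\xi_0|>1/2},\\
|h_m+\xi_m|&\lesssim(|\xi_0|+|\xi_1|)(|\xi_1|+|\xi_2|)+1_{|\xi_0|>1/2}.
\end{align*}
So $h_m$ has type $(\mu/j,J)$. Its conditional mean is $O(\sqrt\mu/j+e^{-cJ})$, which is $O(\sqrt\mu/j)$ by \eqref{elem}.

Recall that $\sqrt\mu\le\Theta/K$. We have shown that the conditional mean of $Y^{(m)}_{k+1}-Y_k^{(m)}$ is
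$$O\Big(\frac{\Theta_{k,m}}{Kj_k}+\frac{s|d|}{r\delta_k^m}\Big).$$
As $\Theta_{k,m}$ is proportional to $j_k^{-1/4}\delta_k^{1/2-m}$, we have $\Theta_{l,m}\le(j_k/j_l)^{1/4}\Theta_{k,m}$ for $l\le k$. Also $s\tr|D|/r\le K^{-3}sT\le2\Theta_k/K$. So the total drift up to a time $k\le\tau$ is $O(\Theta_{k,m}/K)$. Fix $K$ so large that this is at most $\Theta_{k,m}/4$. By \eqref{init}, $\tau=k$ then forces the martingale part of $Y_k^{(m)}-Y_{k_0}^{(m)}$ to exceed $\Theta_{k,m}/2$ in modulus for some $m$.

The increments of this stopped martingale have type $(\mu_lj_l^{-1}\delta_l^{-2m},\,J_l\delta_l^m)$, and
$$\sum_{l<k}\frac{\mu_l}{j_l\delta_l^{2m}}=\sum_{l<k}\frac r{j_l^2\delta_l^{2m-1}}\le\frac{\mu_k}{\delta_k^{2m}}.$$
On each range $2^aj_n\le j_k<2^{a+1}j_n$, $a\ge0$, all our parameters vary by bounded factors. By \eqref{freed}, the probability that $\tau$ falls in this range is at most
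$$C\exp(-c\min(\Theta^2/\mu,\,\Theta J))=C\exp(-c\Theta^2/\mu)\le C\exp(-cK^{-4}T^22^{a/2}).$$
Summing over $a$ finishes the proof.
\end{proof}

If $\tau>n$, then at $k=n$ we have $|\Delta|=J|p|\lesssim K^{-2}T$, so $|\Delta|\le T/100$ for $K$ large. The proof of Lemma \ref{stop} used only $T\ge T_0$, the bounds on $D$, and the first part of \eqref{init}. All of these persist when $T$ is increased. This proves Proposition \ref{base}(a).

\subsection{The diagonal of the resolvent}
From now on, sums over $k$ run over $k_0\le k<\min(\tau,n)$. We will use $\sum_kJ^{-2}\le1/T$ repeatedly. The next lemma is the reason why the fourth moment does not appear in our theorems.

\begin{lemma}\label{diag}
Outside an event of probability $Ce^{-cT^2}$, we have $\sum_k\sum_a|B_{aa}|^2\lesssim\ell$.
\end{lemma}

\begin{proof}
Let $C_2$ be a large constant. By \eqref{N}, the indices $k$ with $J_k<C_2\log n$ contribute $O(\log\log n)$. If there are any, then $T/s=J_n\lesssim\log n$. In that case $L\gtrsim\log n$ by \eqref{geom}, so their contribution is $O(\ell)$.

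Fix $k$ with $J\ge C_2\log n$. For $I\subset\{1,\dots,k\}$ let $R_I$ be the resolvent at $z_k$ of the principal submatrix on $I$. Starting from $I_0=\{1,\dots,k\}$, and for as long as possible, choose $a_l\in I_{l-1}$ with
$$a_l>k_0,\qquad|(R_{I_{l-1}})_{a_la_l}|>2/r,$$
and set $I_l:=I_{l-1}\setminus\{a_l\}$. Let $m:=\lceil T^2/(16J)\rceil\le sJ/8$. If $k<\tau$, then for $l\le m$,
\begin{equation}\label{del}
|\tr R_{I_l}-k/w|\le r|p|+lr/J\le rs/4.
\end{equation}

Now fix distinct $a_1,\dots,a_m>k_0$, and condition on the submatrix on $I_l$. If \eqref{del} holds, then $\|R_{I_l}/w\|_2^2\le2/j$ and $\|R_{I_l}/w\|\le1/J$. By the Schur complement formula and $\|D\|\le r/8$, the inequality $|(R_{I_{l-1}})_{a_la_l}|>2/r$ then forces a variable of type $(1/j,J)$ to exceed $1/8$ in modulus. This has conditional probability at most $Ce^{-cJ}$. Reveal the rows in the order $a_m,\dots,a_1$, and take a union bound over the sequence. The probability that $k<\tau$ and the procedure lasts $m$ steps is at most
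$$(Cne^{-cJ})^m\le n^{-1}e^{-c'T^2}.$$

Otherwise the procedure stops at some $I_l$ with $l<m$. The matrix $R_{I_0}-(R_{I_l}\oplus0)$ has rank at most $m$ and norm at most $2r/J$. Bounding the first $k_0$ diagonal entries trivially, we get
$$\sum_a|B_{aa}|^2\lesssim\frac1n+\frac{k_0+m}{J^2}.$$
Since $m\le T$, the sum over $k$ is $O(1+k_0/T)$. This is $O(\ell)$, because $\ell\ge\omega$ in case (II) when $n/T$ is large.
\end{proof}

\subsection{The main martingale}
Taking imaginary parts in \eqref{rec}, we have for $k<\min(\tau,n)$
\begin{equation}\label{im}
\Im(Y_{k+1}-Y_k)=-\Im\xi+\Im\varphi(\tilde q+\xi)+\tfrac12\Im\tr B^2+O\Big(\frac{|d|}r+\frac1{r^2}+\frac1{jJ}\Big).
\end{equation}
We have $|q|^2\lesssim s^2\eps^6$ and $|\Im(w^2-k)^{-1}|\lesssim r^2s/(j+r^2s)^2$. With \eqref{traces}, these give
$$\sum_k\Big(|\tilde q|^2+\frac{|d|}r\Big)\lesssim T,\qquad\sum_k\Big(|\Im\tr B^2|+\frac1{r^2}+\frac1{jJ}+j^{-3/2}\Big)\lesssim1.$$
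Since $\|B-\tilde B\|_2\lesssim J^{-1}j^{-1/2}$, replacing $\tilde B$ by $B$ in any of the quadratic expressions below costs $O(1/(jJ))$ per step, and $O(1)$ in total.

We next dispose of the term $\Im\varphi$. For all $u$ we have $|\Im\varphi(u)|\lesssim\min(|u|,|u|^2)$ and $\Im\varphi(u)=-\frac12\Im u^2+O(|u|^3)$. By the first bound we may write
$$\Im\varphi(\tilde q+\xi)=O(|\tilde q|^2)+\xi^\sharp,\qquad|\xi^\sharp|\lesssim\min(|\xi|,|\xi|^2).$$
Then $\xi^\sharp$ has type $(J^{-2},J)$. By \eqref{freed}, $|\sum_k(\xi^\sharp-\E_k\xi^\sharp)|\le T$ outside an event of probability $Ce^{-cT^2}$. Direct expansion gives
$$\E_k\xi^2=\frac2\beta\tr\tilde B^2+O\Big(r^{-2}+\sum_a|\tilde B_{aa}|^2\Big),$$
and the second bound on $\varphi$ gives $\E_k\xi^\sharp=-\frac12\Im\E_k\xi^2+O(|\tilde q|^2+j^{-3/2})$. Now sum \eqref{im}, and use \eqref{init}, Lemmas \ref{stop} and \ref{diag}, and $\ell\le T$. Outside an event of probability $Ce^{-cT^2}$,
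\begin{equation}\label{linear}
\Im Y_n=\pi\tr f_x(A)-\sum_k\Im\xi+O(T).
\end{equation}

Let $Q_k$ be $\Im\tilde B$ with its diagonal removed. Given $M_k$, the difference $\Im\xi-v^*Q_kv$ is a sum of independent centred bounded variables. By Hoeffding's inequality it has type $(r^{-2}+\sum_a|\tilde B_{aa}|^2,\infty)$. By \eqref{freed} and Lemma \ref{diag}, we may therefore replace $\Im\xi$ by $v^*Q_kv$ in \eqref{linear}, outside an event of probability $Ce^{-cT^2/\ell}$.

Put $\mathcal V:=2\sum_k\|Q_k\|_2^2$. By \eqref{traces},
$$2\|\Im B\|_2^2=\frac1{r^2-k}-\Re\frac1{w^2-k}+O\Big(\frac1{r^2}+\frac\eps j\Big).$$
The errors sum to $O(1)$. The main terms are nonnegative. As $k_0\le n/2$, their sum over $k_0\le k<n$ is
$$\log\frac{|w^2-n|}{r^2-n}+O(1)=\log\frac{ns^3}T+O(1)=L+O(1),$$
by \eqref{T} and \eqref{geom}. So $\mathcal V\le L_*:=L+C$ always. By Lemmas \ref{stop} and \ref{diag}, $L_*-\mathcal V\lesssim\ell$ outside an event of probability $Ce^{-cT^2}$. With $\mathcal Z$ an independent standard Gaussian, define
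$$\pi G:=-\sum_kv^*Q_kv+\sqrt{(L_*-\mathcal V)/\beta}\;\mathcal Z.$$
The last term is at most $T$ in modulus outside an event of probability $Ce^{-cT^2/\ell}$. This gives the estimate in Proposition \ref{base}(b).

It remains to check \eqref{mgf}. We have $\|Q_k\|\lesssim1/T$, so Lemma \ref{fine} below gives
$$\log\E_ke^{\theta v^*Q_kv}=\big(1+O(\sqrt{|\theta|/T})\big)\,\theta^2\|Q_k\|_2^2/\beta\qquad(|\theta|\le cT).$$
Integrate out $\mathcal Z$, and then the rows in reverse order. The main terms always add up to the deterministic quantity $\theta^2L_*/(2\beta)$. Hence $\log\E e^{\theta\pi G}=(1+O(\sqrt{|\theta|/T}))\theta^2L_*/(2\beta)$, which is \eqref{mgf}. \qed

\section{An exponential moment computation}

The last step used the following refinement of \eqref{hw}. No bound on the Frobenius norm is assumed.

\begin{lemma}[Quadratic forms of small norm]\label{fine}
Let $v$ have independent entries distributed as the off-diagonal entries of $H^\flat$. Let $Q$ be Hermitian (real if $\beta=1$), with zero diagonal and $\|Q\|\le c$. Then
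$$\log\E e^{v^*Qv}=\big(1+O(\|Q\|^{1/2})\big)\|Q\|_2^2/\beta.$$
\end{lemma}

\begin{proof}
If $\beta=2$, then $v^*Qv$ is a real quadratic form in $\sqrt2(\Re v,\Im v)$, whose matrix has zero diagonal, norm $\|Q\|/2$ and squared Frobenius norm $\|Q\|_2^2/2$. So we may assume $\beta=1$. Put $\eps:=\|Q\|$, $\nu:=\|Q\|_2^2$, $y:=Qv$ and $\psi(\theta):=\log\E e^{\theta v^TQv}$. By \eqref{hw}, $0\le\psi\lesssim\nu$ on $[0,2]$. For $0\le\theta\le1$, let $\E_\theta$ be the expectation tilted by $e^{\theta v^TQv}$. The inequalities of Jensen and Cauchy--Schwarz give, for any bounded real variable $S$,
\begin{equation}\label{ent}
\E_\theta S\le\tfrac12\log\E e^{2S}+O(\nu).
\end{equation}

Given the other entries, $v_a$ has its original law tilted by $e^{hv_a}$, where $h=2\theta y_a$. Its conditional mean is therefore $h+O(|h|\min(1,|h|))$. Hence
\begin{equation}\label{psi}
\psi'(\theta)=\sum_a\E_\theta v_ay_a=(2\theta+O(\sqrt\eps))\,\E_\theta\|y\|^2+O(\E_\theta U),
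\end{equation}
where $U:=\sum_ay_a^21_{y_a^2\ge\eps}$. The matrix $Q^2/\eps$ has norm $\eps$ and squared Frobenius norm at most $\nu$. So \eqref{hw} and \eqref{ent}, with $S=\pm(\|y\|^2-\nu)/\eps$, give $\E_\theta\|y\|^2=(1+O(\eps))\nu$.

To bound $U$, put $\lambda:=\eps^{-3/2}$ and $p:=e^{-\lambda\eps}$. For real $u$ we have
$$\exp(\lambda u^21_{u^2\ge\eps})\le1-p+pe^{2\lambda u^2}.$$
Let $I$ be an independent random set containing each index independently with probability $p$. Then $\E e^{\lambda U}\le\E\exp(2\lambda\sum_{a\in I}y_a^2)$. Given $I$, the exponent is a positive quadratic form in $v$ of norm at most $2\sqrt\eps$. By \eqref{hw}, the logarithm of its exponential moment is at most a constant times its trace. Since $\lambda(Q^2)_{aa}\le\sqrt\eps$ and $p\lambda\lesssim1$, we get
$$\E e^{\lambda U}\le\E\exp\Big(C\lambda\sum_{a\in I}(Q^2)_{aa}\Big)\le\exp(O(p\lambda\nu))\le e^{O(\nu)}.$$
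Now \eqref{ent} gives $\E_\theta U\lesssim\eps^{3/2}\nu$. So \eqref{psi} becomes $\psi'(\theta)=(2\theta+O(\sqrt\eps))\nu$, and we integrate over $[0,1]$.
\end{proof}

\end{document}
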